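\documentclass[journal,onecolumn,11pt]{IEEEtran}

\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}

\begin{document}

\title{A Simple Proof of the Diversity-Multiplexing Tradeoff of Opportunistic Relaying}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In opportunistic relaying, a source in a slow fading network is assisted by one of $M$ relays, the one whose weaker hop is strongest. Bletsas, Khisti, Reed and Lippman showed that this scheme achieves the diversity-multiplexing tradeoff $d(r)=(M+1)(1-2r)$, whether the relay decodes or amplifies. Their proof treats the two protocols separately and rests on three lemmas. We give one short proof for both. An outage requires a weak link on each of the $M+1$ disjoint paths from source to destination, and these paths fade independently. Analog relaying costs one extra line, an inequality that holds at every signal-to-noise ratio (SNR). The matching lower bound on the outage probability comes from a single event, so the tradeoff is exact. Both bounds are explicit and valid at finite SNR.
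\end{abstract}

\section{Introduction}

\IEEEPARstart{I}{n} this work, we revisit the outage analysis of opportunistic relaying and reduce it to a count of weak links. A source reaches its destination both directly and through one half-duplex relay, chosen among $M$ candidates from the current channel conditions. The question is how fast the outage probability decays with SNR when the rate is allowed to grow.

Laneman, Tse and Wornell \cite{LTW} answered this question for one relay, in the diversity-multiplexing framework of Zheng and Tse \cite{ZT}. For $M$ relays, Laneman and Wornell \cite{LW} obtained the tradeoff $(M+1)(1-2r)$ with a distributed space-time code. Bletsas, Khisti, Reed and Lippman \cite{BKRL} then proved that one well chosen relay, digital or analog, achieves the same tradeoff without any such code. This is the theorem we prove again here.

Several later works analyze related selection schemes. Zhao, Adve and Lim \cite{ZAL} showed that the analog relay with the best end-to-end SNR provides full diversity. Jing and Jafarkhani \cite{JJ} derived the diversity order of several selection rules, including the two considered below. Loyka and Levin \cite{LL11}, and Abouelseoud and Nosratinia \cite{AN}, gave conditions under which the tradeoffs of independent paths add up under selection. The shortest related argument known to us, and the closest to ours, is that of Peters and Heath \cite{PH} for antenna selection.

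\subsection{Key Contributions}

The tradeoff is known, and our contribution is its proof, which has the following features:
\begin{itemize}
\item It handles digital and analog relaying together, with no auxiliary lemma.
\item Its only probabilistic tools are the distribution of one link, independence, and the union bound on two events.
\item It bounds the outage probability from both sides, at every SNR and rate. The proofs in \cite{BKRL} bound it from above, asymptotically.
\end{itemize}

Section \ref{sec:description} recalls the scheme and compares our argument with the earlier ones. Section \ref{sec:proof} contains the proof and three immediate extensions, and Section \ref{sec:conclusion} concludes. The standard mutual information formulas are derived in the appendix.

\section{Description of Opportunistic Relaying}
\label{sec:description}

Let $a_{sd}$ be the gain of the direct link, and let $a_{si}$ and $a_{id}$ be the gains into and out of relay $i\in\{1,\dots,M\}$. With transmit power $P$, noise variance $\sigma^2$ and $\rho=P/\sigma^2$, the instantaneous SNRs of these links are
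\[
z=\rho|a_{sd}|^2,\qquad x_i=\rho|a_{si}|^2,\qquad y_i=\rho|a_{id}|^2 .
\]
The selected relay $b$ maximizes a score $h_i$, with ties broken arbitrarily. Two scores are proposed in \cite{BKRL}:
\[
\text{Policy I:}\quad h_i=\min\{x_i,y_i\},\qquad\qquad
\text{Policy II:}\quad h_i=\frac{2x_iy_i}{x_i+y_i}.
\]
The source transmits during the first half of the block, and relay $b$ during the second. The tradeoff theorem of \cite{BKRL} concerns Policy I. It assumes, as we do, that the distributed selection has succeeded.

\subsection{Comparison with earlier approaches}

An analog relay with hop SNRs $x$ and $y$ delivers the SNR
\begin{equation}\label{eq:f}
f(x,y)=\frac{xy}{1+x+y},
\end{equation}
which has to be compared with the bottleneck $m=\min\{x,y\}$. If the $1$ in the denominator is dropped, the bound $xy/(x+y)\ge m/2$, used by Anghel and Kaveh \cite{AK}, does the job. For $f$ itself no bound of this form holds, because $f(m,m)/m\to0$ as $m\to0$.

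Bletsas \emph{et al.} get around this by solving a quadratic inequality \cite[Lemma 4]{BKRL}. They also compute the exponential order of the best bottleneck and deduce tail bounds for the gains of the selected relay \cite[Lemmas 2 and 3]{BKRL}. Peters and Heath \cite{PH} distinguish two regimes, $f\ge m/3$ for $m\ge1$ and $f\ge m^2/3$ for $m<1$. They restrict the outage threshold accordingly, and finish with independence and a union of events. Their setting is one multi-antenna analog relay at a fixed rate, but their argument adapts to ours.

We keep the outline of \cite{PH} and simplify the earlier proofs in three respects:
\begin{itemize}
\item We bound $1+f$, the quantity that enters the mutual information, instead of $f$. It factors, and one inequality then covers all $x,y\ge0$. No quadratic, second regime or high SNR approximation appears.
\item One event contains the outages of both protocols. We never condition on successful decoding, and never need the distribution of the selected relay's gains.
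\item The converse is read off the links that leave the source. The converse in \cite{PH}, which covers more protocols, uses the cut-set bound and the outage exponents of multi-antenna channels.
\end{itemize}

We claim no novelty for the individual ingredients. The factorization of $1+f$ is a rearrangement of the product formula $1+1/f=(1+1/x)(1+1/y)$ of Hasna and Alouini \cite{HA}. A constant gap between analog and digital relaying appears in Levin and Loyka \cite{LL12}. Reading diversity off disjoint paths and cuts is the viewpoint of Sreeram, Birenjith and Kumar \cite{SBK}. The proof below invokes none of these results.

\section{Simplifying the Outage Analysis through Weak Links}
\label{sec:proof}

\subsection{Channel Model}

The model is that of \cite{BKRL}. The $2M+1$ gains are independent, circularly symmetric complex Gaussian with unit variance, and constant over the block. The SNR of any fixed link therefore satisfies
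\begin{equation}\label{eq:link}
\Pr(\mathrm{SNR}\le t)=1-e^{-t/\rho}\le t/\rho,\qquad t\ge0 .
\end{equation}
The rate $R>0$ does not depend on the gains. Logarithms are to base 2, and we write
\[
\gamma=2^{2R},\qquad x=x_b,\qquad y=y_b .
\]
The mutual information at the destination is $I=\frac12\log(1+S)$, where $S$ depends on the protocol (see the appendix):
\begin{itemize}
\item \emph{Decode and forward.} If $1+x>\gamma$, the relay decodes and $S=z+y$. Otherwise it is silent and $S=z$.
\item \emph{Amplify and forward.} Here $S=z+f(x,y)$.
\end{itemize}
The outage probability is $P_e=\Pr(I\le R)=\Pr(1+S\le\gamma)$.

\begin{definition}[Diversity-Multiplexing Tradeoff \cite{ZT}]
A family of rates $R(\rho)$ has multiplexing gain $r$ and diversity order $d$ if
\[
\lim_{\rho\to\infty}\frac{R(\rho)}{\log\rho}=r,\qquad
-\lim_{\rho\to\infty}\frac{\log P_e}{\log\rho}=d .
\]
\end{definition}

\subsection{Digital and Analog Relaying}

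The main result of Bletsas \emph{et al.} is the following.

\begin{theorem}[{\cite[Theorems 3 and 4]{BKRL}}]\label{thm:old}
Under Policy I with $M$ relays, decode and forward and amplify and forward both achieve $d(r)=(M+1)(1-2r)$ for $0<r<1/2$.
\end{theorem}

We prove it in a two-sided, finite SNR form.

\begin{theorem}\label{thm:new}
Under Policy I, for either protocol and all $M\ge1$, $\rho>0$ and $R>0$,
\begin{equation}\label{eq:main}
\left(1-e^{-(\gamma-1)/(2\rho)}\right)^{M+1}\;\le\;P_e\;\le\;2^M\left(\frac{2\gamma}{\rho}\right)^{M+1}.
\end{equation}
In particular, at any multiplexing gain $0<r<1/2$ the diversity order is exactly $(M+1)(1-2r)$.
\end{theorem}

\begin{IEEEproof}
\emph{Upper bound.} Call a link \emph{weak} if its SNR is at most $2\gamma$. By (\ref{eq:link}), each link is weak with probability $p\le2\gamma/\rho$.

If the direct link is not weak, there is no outage, since $S\ge z$. If some relay has no weak link, then by Policy I neither does relay $b$, so $x,y>2\gamma$. Again there is no outage: a digital relay decodes and gives $S\ge y$, while an analog relay gives
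\[
\frac{1}{1+S}\le\frac{1}{1+f(x,y)}=\frac{1+x+y}{(1+x)(1+y)}
<\frac{1}{1+x}+\frac{1}{1+y}<\frac1\gamma .
\]
An outage thus requires a weak link on the direct path and on each of the $M$ two-hop paths. These paths share no link, so they are independent, and $P_e\le p\,(2p)^M$.

\emph{Lower bound.} Suppose that the $M+1$ links leaving the source all have SNR at most $(\gamma-1)/2$. By (\ref{eq:link}), the probability of this event is the left side of (\ref{eq:main}). A digital relay then fails to decode, and an analog relay delivers $f(x,y)\le x$. In both cases $1+S\le1+z+x\le\gamma$, which is an outage.

\emph{Tradeoff.} At multiplexing gain $0<r<1/2$ we have $\gamma=\rho^{2r+o(1)}$, so $\gamma\to\infty$ and $\gamma/\rho\to0$. Since $1-e^{-u}\sim u$ as $u\to0$, both sides of (\ref{eq:main}) equal $\rho^{-(M+1)(1-2r)+o(1)}$.
\end{IEEEproof}

\subsection{Discussion}

\subsubsection{Space-time Coding vs.\ Selection}
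On the event used for the lower bound, no relay decodes and the direct link alone is in outage. The same lower bound therefore holds for every protocol in which the source transmits only in the first half and only relays that have decoded transmit in the second. This includes the space-time coded protocol of \cite{LW}, in the form considered in \cite{BKRL}. Hence selection loses nothing in the tradeoff against that protocol, and the analysis of \cite{LW} is not needed to see it.

\subsubsection{The Harmonic Mean Policy}
The score of Policy II lies between $\min\{x_i,y_i\}$ and $2\min\{x_i,y_i\}$. If some relay $i$ has $x_i,y_i>4\gamma$, then $2\min\{x,y\}\ge h_b\ge h_i>4\gamma$, so $x,y>2\gamma$ as before. Calling a link weak when its SNR is at most $4\gamma$, the same proof gives $P_e\le2^M(4\gamma/\rho)^{M+1}$. The lower bound did not use the policy. Policy II therefore has the same tradeoff as Policy I.

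\subsubsection{Impact of Topology}
Suppose that the links are independent and Rayleigh, with mean SNRs between $\mu_1\rho$ and $\mu_2\rho$ for fixed $0<\mu_1\le\mu_2$. The proof gives (\ref{eq:main}) with $\rho$ replaced by $\mu_2\rho$ on the left and by $\mu_1\rho$ on the right. Path loss thus leaves the tradeoff unchanged.

\section{Conclusion}
\label{sec:conclusion}

We gave a single elementary proof of the diversity-multiplexing tradeoff of opportunistic relaying, for digital and analog relays. An outage needs $M+1$ weak links, one on each path, and $M+1$ sufficiently weak links at the source cause one. Each such link has probability $\rho^{-(1-2r)+o(1)}$, which accounts for the exponent $(M+1)(1-2r)$.

\appendix[Mutual Information of the Two Protocols]

The expressions for $S$ come from \cite{LTW} and are the starting point of the analysis in \cite{BKRL}. We derive them for completeness.

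Let $X$ be a Gaussian code symbol of power $P$. In the first half of the block, the destination receives $a_{sd}X+Z$ and the relay receives $Y_1=a_{sb}X+Z_1$. In the second half, the relay sends $X_1$ and the destination receives $a_{bd}X_1+Z'$. The noises are independent, complex Gaussian, of variance $\sigma^2$, and the receivers know the gains they need.

A digital relay decodes when $\frac12\log(1+x)>R$, that is, when $1+x>\gamma$. It then sends $X_1=X$, and the second observation has SNR $y$.

An analog relay sends $X_1=\beta Y_1$, where $\beta^2=\rho/(1+x)$ makes its power equal to $P$. The second observation then has signal power $\sigma^2xy/(1+x)$ and noise power $\sigma^2\bigl(1+y/(1+x)\bigr)$. Their ratio is $f(x,y)$.

In both cases the two observations of $X$ have independent Gaussian noises. Their maximal ratio combination is a sufficient statistic, and its SNR $S$ is the sum of the two SNRs. Each symbol takes two channel uses, so $I=\frac12\log(1+S)$.

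\end{document}
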